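\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\St}{\mathop{\mathrm{St}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Bihomogeneity and local homogeneity of Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\geq 2$ we construct two Peano continua of dimension $d$ that are $(d-2)$-connected and locally $(d-2)$-connected. The first is homogeneous but not bihomogeneous. For $d\geq 3$ it is simply connected, which answers two questions of Clark and Fokkink. The second is countable dense homogeneous, but it has a dense connected open subset whose only self-homeomorphism is the identity. Hence a countable dense homogeneous continuum need not be strongly locally homogeneous, and its open subsets need not be countable dense homogeneous. In both cases $d=2$ is the least possible dimension.

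\smallskip\noindent
{\bf AMS Classification}\quad 54F15; 54F35, 54H15

\noindent
{\bf Keywords}\quad Homogeneous continuum, bihomogeneity, countable dense homogeneity, inverse limit
\end{abstract}

A \emph{continuum} is a compact connected metric space, and a \emph{Peano continuum} is a locally connected one. A space is \emph{homogeneous} if its self-homeomorphisms act transitively, \emph{bihomogeneous} if any two points are interchanged by one of them, and \emph{strongly $n$-homogeneous} if they act transitively on ordered $n$-tuples of distinct points. A separable space is \emph{countable dense homogeneous} if its self-homeomorphisms act transitively on its countable dense subsets. A space is \emph{strongly locally homogeneous} if it has a base of open sets $V$ such that the homeomorphisms supported in $V$ act transitively on $V$. It is \emph{rigid} if the identity is its only self-homeomorphism.

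The first homogeneous continuum that is not bihomogeneous was found by Krystyna Kuperberg \cite{KK1}, in answer to Knaster and Van Dantzig. It is a Peano continuum of dimension seven. She later lowered the dimension to four \cite{KK2}, and Greg Kuperberg lowered it to three \cite{GK}. Examples that are not locally connected are due to Minc, to Kawamura, and to Clark and Fokkink \cite{Minc,Kaw,CF}. Observing that all these examples depend on the fundamental group, Clark and Fokkink asked whether there is a simply connected Peano continuum of this kind, or at least a continuum with trivial first \v Cech cohomology. We shall answer both questions affirmatively, with an example of dimension three. We also obtain a Peano example of dimension two, and examples of arbitrarily high connectivity.

The same construction settles two older problems. Bennett \cite{Bennett} proved in 1972 that strongly locally homogeneous continua are countable dense homogeneous. It has long been asked whether the converse holds, and whether countable dense homogeneity passes to open subsets; see \cite{FZ,HvM}. Kennedy \cite{Kennedy} obtained the converse for continua that admit a non-trivial homeomorphism which is the identity on a non-empty open set. Van Mill \cite{vM1,vM2} gave non-compact Polish counterexamples to both statements, the second with a dense rigid open subset. To our knowledge, both problems have remained open for continua. We shall show that a countable dense homogeneous continuum may have a dense connected rigid open subset, so that both answers are negative.

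Our continua are generic inverse limits of polyhedra. This method comes from Irwin and Solecki \cite{IS}, and we use it in an approximate form, as in \cite{BK}. The closest model is the construction of Menger compacta by Panagiotopoulos and Solecki \cite{PS}. The use of top-dimensional homology to restrict homeomorphisms goes back to \cite{KKT}. We add two ingredients: a marking of the polyhedra, which controls the top cohomology of the limit, and a pigeonhole argument, which makes the limit homogeneous in spite of the marking.

\section{Marked polyhedra and their generic inverse limit}

Fix an integer $k\geq0$ and put $d=k+2$. Fix also a finite group $\Gamma$, possibly trivial, and a compact connected PL manifold $M$ of dimension $d$ with a free PL action of $\Gamma$. In Section~\ref{s:bi} the manifold will be closed, and in Section~\ref{s:cdh} it will be a cube.

Polyhedra are compact and $k$-connected spaces are non-empty. A \emph{$\Gamma$-polyhedron} is a polyhedron with a free PL action of $\Gamma$. Products carry the diagonal action, and $\Gamma$ acts trivially on intervals. We only use triangulations that are lifted from the orbit space, so that $\Gamma$ permutes the simplices freely. They can be chosen arbitrarily fine, with finitely many given invariant subpolyhedra as subcomplexes. We write $\St(a)$ for the union of the closed simplices that contain a point $a$. This set is contractible. Each connected $\Gamma$-polyhedron is given an invariant piecewise Euclidean path metric, so PL maps are Lipschitz. All metrics, including the uniform distance between maps, are denoted by $\rho$. Cohomology is \v Cech cohomology with coefficients in $\Z/2$, unless stated otherwise.

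We need the following case of Smale's Vietoris theorem \cite{Smale}: \emph{if a PL map between polyhedra has $k$-connected fibers, then the preimage of every $k$-connected subpolyhedron is $k$-connected.} In particular, such maps are closed under composition.

\begin{definition}
A \emph{marked polyhedron} is a $k$-connected $\Gamma$-polyhedron $A$ together with a non-empty finite family of disjoint invariant subpolyhedra, each equivariantly PL homeomorphic to $M$. These are the \emph{sheets} of $A$, and their union is $Z_A$. A subset of $A$ is \emph{thin} if it lies in the union of $Z_A$ and a subpolyhedron of dimension at most $k+1$.

A \emph{morphism} $f\colon B\to A$ of marked polyhedra is an equivariant PL map with $k$-connected fibers, such that $f(Z_B)$ is thin and every sheet of $A$ is the homeomorphic image under $f$ of a sheet of $B$.
\end{definition}

PL maps do not raise dimension. Hence morphisms take thin sets to thin sets, and they are closed under composition.

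\begin{lemma}\label{amalgam}
For morphisms $f_i\colon B_i\to A$ $(i=1,2)$ and $\epsilon>0$, there are morphisms $g_i\colon C\to B_i$ such that $\rho(f_1g_1,f_2g_2)<\epsilon$.
\end{lemma}

\begin{proof}
Choose a triangulation $K$ of $A$ of mesh less than $\epsilon$, such that $Z_A$ is a subcomplex and both sets $f_i(Z_{B_i})$ lie in $L=Z_A\cup K^{(k+1)}$. There are equivariant PL maps $s_i\colon L\to B_i$ such that $s_i(Z_A)\subset Z_{B_i}$ and $s_i(\sigma)\subset f_i^{-1}(\sigma)$ for every simplex $\sigma$ of $L$. Indeed, on each sheet of $A$ we take the inverse of $f_i$ restricted to a suitable sheet of $B_i$. The remaining simplices have dimension at most $k+1$ and their preimages are $k$-connected. So we can extend by induction on the dimension, over one simplex of each orbit and then by equivariance. The set $s_i(L)$ is thin.

Put
$$C=\bigcup_{\sigma\in K}f_1^{-1}(\sigma)\times f_2^{-1}(\sigma)\times[0,1],$$
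and let $g_i$ be the projection onto $B_i$. Then $\rho(f_1g_1,f_2g_2)<\epsilon$. The fiber of $g_1$ over $b$ is $f_2^{-1}(\St(f_1b))\times[0,1]$, which is $k$-connected, and similarly for $g_2$. It follows that $C$ is $k$-connected. As sheets of $C$ we take the images of the sheets of $B_1$ under $z\mapsto(z,s_2f_1z,0)$ and the images of the sheets of $B_2$ under $z\mapsto(s_1f_2z,z,1)$. They are disjoint, and every sheet of $B_i$ is the homeomorphic image of one of them. Finally, $g_i(Z_C)\subset Z_{B_i}\cup s_i(L)$ is thin.
\end{proof}

We now construct an inverse sequence of marked polyhedra $A_l$ and morphisms $p^l_m\colon A_l\to A_m$. Let $A_0$ be the join of $M$ with $k+1$ copies of the discrete space $\Gamma$, with $M$ as its only sheet. Up to isomorphism there are countably many marked polyhedra, and the morphisms between two of them form a separable metric space. Once $A_m$ has been constructed, list all pairs $(f,\epsilon)$, where $\epsilon>0$ is rational, $B$ runs through the isomorphism types and $f$ runs through a countable dense set of morphisms $B\to A_m$. We arrange that each such pair is treated at some step $l\geq m$. At that step we apply Lemma~\ref{amalgam} to $p^l_m$, $f$ and $\epsilon$, and we put $A_{l+1}=C$ and $p^{l+1}_l=g_1$.

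Let $X$ be the inverse limit, with coordinate maps $\pi_l\colon X\to A_l$. It is a continuum on which $\Gamma$ acts freely. Fix a metric on $X$. By compactness, for every $\epsilon>0$ there are $m$ and $\eta>0$ such that
\begin{equation}\label{small}
\rho(\pi_mx,\pi_my)<\eta\quad\text{implies}\quad\rho(x,y)<\epsilon.
\end{equation}
A \emph{projection} of $X$ is a map $g\pi_l$, where $g\colon A_l\to B$ is a morphism. The index $l$ can be taken arbitrarily large. Projections are equivariant and onto, and preimages of connected subpolyhedra are continua.

\begin{lemma}\label{absorb}
Let $\varphi\colon X\to A$ be a projection and let $f\colon B\to A$ be a morphism. For every $\epsilon>0$ there is a projection $\psi\colon X\to B$ such that $\rho(f\psi,\varphi)<\epsilon$.
\end{lemma}

\begin{proof}
Write $\varphi=g\pi_m$. Lemma~\ref{amalgam} gives $g_1\colon C\to A_m$ and $g_2\colon C\to B$ with $\rho(gg_1,fg_2)<\epsilon$. By construction, there are projections $\chi\colon X\to C$ for which $g_1\chi$ is arbitrarily close to $\pi_m$. Take $\psi=g_2\chi$.
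\end{proof}

\begin{lemma}\label{connected}
The continuum $X$ is $k$-connected and locally $k$-connected. In particular, it is a Peano continuum.
\end{lemma}

\begin{proof}
If $f\colon B\to A$ is a morphism, then every point of $A$ has arbitrarily small neighborhoods with $k$-connected preimage. Lifting over the skeleta of a fine triangulation gives the standard lifting property of such maps \cite{Lacher}: if $j\leq k$, $\beta\colon S^j\to B$ is a map and $\alpha\colon D^{j+1}\to A$ extends $f\beta$, then $\beta$ has extensions $\alpha'\colon D^{j+1}\to B$ with $f\alpha'$ arbitrarily close to $\alpha$.

Now let $\beta\colon S^j\to X$ be a map, with $j\leq k$, and let $\alpha_m\colon D^{j+1}\to A_m$ extend $\pi_m\beta$. Lift $\alpha_m$ successively to extensions $\alpha_l$ of $\pi_l\beta$. If the errors decrease fast enough, then $p^l_t\alpha_l$ converges uniformly for every $t$. The limits define an extension $\alpha\colon D^{j+1}\to X$ of $\beta$, with $\pi_m\alpha$ as close to $\alpha_m$ as we wish. Since $A_m$ is $k$-connected, so is $X$. Since $A_m$ is locally contractible, we may take $\alpha_m$ of small diameter if $\beta$ has sufficiently small diameter. By (\ref{small}), $X$ is locally $k$-connected.
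\end{proof}

A \emph{sheet of $X$} is a compact set that is mapped homeomorphically by $\pi_l$ onto a sheet of $A_l$, for all large $l$. Two sheets that intersect have the same image for all large $l$, so distinct sheets are disjoint. Every sheet of $A_l$ can be lifted successively to all later stages. Hence, if $\psi\colon X\to B$ is a projection, then every sheet of $B$ is the homeomorphic image of a sheet of $X$.

\begin{lemma}\label{top}
The continuum $X$ has dimension $d$, and $\Gamma$ acts trivially on $H^d(X)$. If $M$ is a cube, then $H^d(X)=0$.
\end{lemma}

\begin{proof}
Let $K$ be a fine triangulation of $A=A_m$ with $Z_A$ as a subcomplex. Put $L=Z_A\cup K^{(k+1)}$ and
$$B=\bigcup_{\sigma\in K}\sigma\times(\sigma\cap L),$$
with coordinate maps $f\colon B\to A$ and $r\colon B\to L$. The fiber of $f$ over $a$ is $\St(a)\cap L$. It is $k$-connected, being a subcomplex of the contractible complex $\St(a)$ that contains the $(k+1)$-skeleton. If we mark $B$ by the diagonal copies of the sheets of $A$, then $f$ is a morphism. By Lemma~\ref{absorb} there is a projection $\psi\colon X\to B$ with $f\psi$ close to $\pi_m$. Since $\rho(f,r)$ is at most the mesh of $K$, we conclude that $\pi_m$ is a uniform limit of equivariant maps $r\psi$ into polyhedra $L$ of this form.

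By (\ref{small}), $X$ admits maps with arbitrarily small fibers into $d$-dimensional polyhedra. So $\dim X\leq d$, and equality holds because $X$ contains a sheet.

Every class in $H^d(X)$ comes from some $A_m$, and sufficiently close maps into $A_m$ are homotopic. So every class is pulled back from some $H^d(L)$ by an equivariant map. The simplices of $L$ outside $Z_A$ have dimension less than $d$, hence $H^d(L)\to H^d(Z_A)$ is injective. Each sheet is invariant, and its $d$-th cohomology is $\Z/2$ or $0$. Therefore $\Gamma$ acts trivially on $H^d(Z_A)$. This group vanishes if $M$ is a cube.
\end{proof}

Since $\dim X=d$, every map from a closed subset of $X$ to $S^d$ extends over $X$ \cite[Theorem VI.4]{HW}. We shall use this in both applications.

\section{The movement of finite sets by self-homeomorphisms}

The marked polyhedra are far from homogeneous, so points cannot be moved by automorphisms of a single stage. Instead we prepare $n+1$ morphisms, in such a way that a given point can spoil at most one of them.

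\begin{lemma}\label{move}
Let $f\colon B\to A$ be a morphism. Suppose that $u_1,\ldots,u_n\in B$ lie in distinct orbits, and that $b_1,\ldots,b_n\in B$ satisfy $\rho(fu_i,fb_i)<\delta$. Then there are neighborhoods $N_i$ of $u_i$ and morphisms $w,q_0,\ldots,q_n\colon C\to B$ such that:
\begin{itemize}
\item[\rm(a)] $\rho(fw,fq_j)<(n|\Gamma|+1)\delta$ for every $j$;
\item[\rm(b)] whenever $c_1,\ldots,c_n\in C$ satisfy $w(c_i)\in N_i$, there is a $j$ such that $q_j(c_i)=b_i$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Join $fu_i$ to $fb_i$ by a PL path of length less than $\delta$. Its preimage is a connected polyhedron, so it contains a PL path from $u_i$ to $b_i$. Let $G\subset B$ be the union of the translates of these $n$ paths. The image under $f$ of each component of $G$ has diameter less than $n|\Gamma|\delta$.

Choose a triangulation $K$ of $B$ in which $Z_B$ and $G$ are subcomplexes and all $u_i,b_i$ are vertices. Take it so fine that the image of each simplex has diameter less than $\delta$, and that no simplex contains two of the points $\gamma u_i$, where $\gamma\in\Gamma$ and $1\leq i\leq n$. For some integer $\ell\geq1$ there are paths $\alpha_i\colon[0,\ell]\to G$ from $u_i$ to $b_i$ that are simplicial for the subdivision of $[0,\ell]$ by the integers.

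Let $T\subset B^{\ell+2}$ be the $\Gamma$-polyhedron of all chains $(x,x_0,\ldots,x_\ell)$ such that $x$ and $x_0$ lie in a common simplex of $K$, and such that, for $1\leq t\leq\ell$, the points $x_{t-1}$ and $x_t$ are equal or lie in a common edge of $G$. Let $e_-,e_+\colon T\to B$ be the first and the last coordinate. Then
\begin{equation}\label{spread}
\rho(fe_-,fe_+)<(n|\Gamma|+1)\delta.
\end{equation}
Both $e_-$ and $e_+$ are compositions of maps that delete one entry at an end of a chain. The fibers of these maps are points, stars in $G$ or stars in $K$, so they are contractible. Hence $e_-$ and $e_+$ have $k$-connected fibers.

We construct a section of $e_-$. Let $K'$ be the barycentric subdivision of $K$. Define an equivariant simplicial map $v\colon K'\to K$ by sending the barycenter of each simplex to one of its vertices, choosing $\gamma u_i$ whenever the simplex contains this point. Then $v(\sigma)\subset\sigma$ for all $\sigma\in K$, and $v$ collapses the star $S_i$ of $u_i$ in $K'$ to $u_i$. The stars $\gamma S_i$ are disjoint. Choose PL functions $\lambda_i\colon S_i\to[0,\ell]$ that vanish on the link of $u_i$ and are equal to $\ell$ on a neighborhood $N_i$ of $u_i$. For $x\in S_i$ put
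$$s(x)=(x,x_0,\ldots,x_\ell),\qquad x_t=\alpha_i(\min\{t,\lambda_i(x)\}).$$
Extend $s$ equivariantly over the stars $\gamma S_i$, and put $s(x)=(x,vx,\ldots,vx)$ elsewhere. The formulas agree on the links. We obtain an equivariant PL map $s\colon B\to T$ such that
$$e_-s=\mathrm{id},\qquad e_+s(N_i)=\{b_i\},\qquad e_+s(Z_B)\subset Z_B\cup G.$$

Now glue $n+1$ copies of $T$ along $s(B)$. More precisely, let $W$ consist of all $(\tau_0,\ldots,\tau_n)\in T^{n+1}$ such that the chains $\tau_j$ have a common first entry $x$, and $\tau_j\neq s(x)$ for at most one $j$. On $C=W\times[0,n]$ define $w=x$ and $q_j=e_+(\tau_j)$. The fibers of $W\to B$ are wedges of fibers of $e_-$. The fibers of each coordinate map $W\to T$ are points or such wedges. So $w$ and the $q_j$ have $k$-connected fibers, and $C$ is $k$-connected.

For every sheet $S$ of $B$ and every $j$ we mark one sheet of $C$. It consists of the points $(\tau_0,\ldots,\tau_n,j)$ for which $\tau_j=(z,\ldots,z)$ with $z\in S$, while all other chains are equal to $s(z)$. These sheets are disjoint. The sheet just described is mapped homeomorphically onto $S$ by $w$ and by $q_j$, and into the thin set $Z_B\cup G$ by the other $q_{j'}$. Hence all our maps are morphisms.

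Property (a) follows from (\ref{spread}). For (b), each $c_i$ has at most one coordinate $\tau_j$ that differs from $s(wc_i)$. There are $n$ points and $n+1$ coordinates, so for some $j$ none of them does. For this $j$ we have $q_j(c_i)=e_+s(wc_i)=b_i$.
\end{proof}

\begin{lemma}\label{pointed}
Let $\varphi\colon X\to A$ be a projection and let $f\colon B\to A$ be a morphism. Suppose that $x_1,\ldots,x_n\in X$ lie in distinct orbits, and that $b_1,\ldots,b_n\in B$ satisfy $\rho(\varphi x_i,fb_i)<\delta$. Then there is a projection $\psi\colon X\to B$ such that $\psi(x_i)=b_i$ for all $i$ and $\rho(f\psi,\varphi)<(n|\Gamma|+2)\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{absorb} there is a morphism $g\colon A_l\to B$ such that $\rho(fg\pi_l,\varphi)<\delta$ and $\rho(fg\pi_lx_i,fb_i)<\delta$ for all $i$. Increasing $l$, we may assume that the points $u_i=\pi_l(x_i)$ lie in distinct orbits. Choose $b_i'\in g^{-1}(b_i)$ and apply Lemma~\ref{move} to $fg$ and the points $u_i,b_i'$. By Lemma~\ref{absorb} again, there is a projection $\chi\colon X\to C$ with $w\chi$ so close to $\pi_l$ that $w\chi(x_i)\in N_i$ and $\rho(fgw\chi,\varphi)<\delta$. Choose $j$ as in (b) for the points $\chi(x_i)$. Then $\psi=gq_j\chi$ sends $x_i$ to $b_i$, and the estimate follows from~(a).
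\end{proof}

We can now compare two tuples by means of an almost commutative diagram, in the manner of Mioduszewski \cite{Mio}.

\begin{theorem}\label{transitive}
Let $\mathbf x$ and $\mathbf y$ be $n$-tuples in $X$, each consisting of points from $n$ distinct orbits. Then there is an equivariant homeomorphism of $X$ that maps $\mathbf x$ to $\mathbf y$. In particular, $X$ is homogeneous.
\end{theorem}

\begin{proof}
Put $\mathbf z_r=\mathbf y$ for even $r$ and $\mathbf z_r=\mathbf x$ for odd $r$. We choose indices $0=m_0<m_1<\cdots$, writing $B_r=A_{m_r}$ and $\varphi_r=\pi_{m_r}$, and morphisms $f_r\colon B_{r+1}\to B_r$. We require that the maps $h_r=f_r\varphi_{r+1}\colon X\to B_r$ satisfy
\begin{equation}\label{zigzag}
h_r(\mathbf z_{r+1})=\varphi_r(\mathbf z_r),\qquad
\rho(f_rh_{r+1},\varphi_r)<2^{-r}.
\end{equation}
To get $h_0$, apply Lemma~\ref{pointed} to $\pi_0$ and the identity of $A_0$, with $\delta$ larger than the diameter of $A_0$. Given $f_r$, apply the lemma to $\varphi_r$ and $f_r$, with the points $\mathbf z_r=\mathbf z_{r+2}$ and the targets $\varphi_{r+1}(\mathbf z_{r+1})$. The equality in (\ref{zigzag}) allows any $\delta>0$, so we obtain $h_{r+1}$. As soon as $f_r$ has been chosen, we scale down the metric of $B_{r+1}$ so that neither $f_r$ nor the bonding map $B_{r+1}\to B_r$ increases distances.

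Let $p\colon B_{r+2}\to B_r$ be the bonding map. Since $\varphi_{r+2}$ is onto, (\ref{zigzag}) gives $\rho(f_rf_{r+1},p)<2^{-r}$. Therefore
$$\rho(ph_{r+2},h_r)\leq\rho(ph_{r+2},f_rf_{r+1}h_{r+2})+\rho(f_{r+1}h_{r+2},\varphi_{r+1})<2^{-r}+2^{-r-1}.$$
So, in each fixed coordinate, the maps $h_r$ converge uniformly along the even indices and along the odd indices. The limits define equivariant maps $H_0,H_1\colon X\to X$, with $\rho(\varphi_rH_i,h_r)\leq2^{1-r}$ for $r\equiv i\bmod2$. For even $r$, comparison with $h_rH_1$ and $f_rh_{r+1}$ gives
$$\rho(\varphi_rH_0H_1,\varphi_r)\leq2^{1-r}+2^{-r}+2^{-r}.$$
The bonding maps do not increase distances, so $H_0H_1$ is the identity. The odd indices show that $H_1H_0$ is the identity. Finally, $h_r(\mathbf x)=\varphi_r(\mathbf y)$ for all even $r$, whence $H_0(\mathbf x)=\mathbf y$.
\end{proof}

\section{A cohomological obstruction to bihomogeneity}\label{s:bi}

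In this section $M$ is a closed manifold. Every finite group $\Gamma$ is allowed: it is the deck group of a connected regular covering of a closed surface, and we may take for $M$ the product of the covering surface with a $k$-torus. We show that the orbits of $\Gamma$ can be recovered from the topology of $X$.

\begin{lemma}\label{invariant}
Every subset $S\subset X$ that is homeomorphic to $M$ is invariant under $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $S\not\subset\gamma S$ for some $\gamma\in\Gamma$. Choose a small coordinate ball of $S$ that misses $\gamma S$. Collapse the complement of its interior in $S\cup\gamma S$ to a point. This gives a map to $S^d$, which extends over $X$. The corresponding class $u\in H^d(X)$ is non-zero on $S$ and zero on $\gamma S$. Then $\gamma^*u$ is zero on $S$, so $\gamma^*u\neq u$, contradicting Lemma~\ref{top}. Thus $S\subset\gamma S$ for all $\gamma$.
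\end{proof}

\begin{theorem}\label{normal}
The group $\Gamma$ is a normal subgroup of the group of all homeomorphisms of $X$.
\end{theorem}

\begin{proof}
Let $S$ be a sheet of $X$ with $\pi_0(S)=M$. Since $M\neq A_0$, we can choose $x_0\in S$ and $y_0\notin S$. These points lie in distinct orbits. By Theorem~\ref{transitive}, the pair $(x_0,y_0)$ can be mapped to any pair $(x,y)$ with $y\notin\Gamma x$. So for every such pair there is a copy of $M$ that contains $x$ but not $y$. Together with Lemma~\ref{invariant}, this shows that $\Gamma x$ is the intersection of all copies of $M$ that contain~$x$.

It follows that every homeomorphism $h$ permutes the orbits. For fixed $\gamma$, the sets $\{x: h(\gamma x)=\gamma'h(x)\}$, with $\gamma'\in\Gamma$, form a finite disjoint closed cover of $X$. One of them is equal to $X$, so $h\gamma h^{-1}\in\Gamma$.
\end{proof}

Invariant families of finite sets are also the source of asymmetry in \cite{KK1,GK}, where they arise as intersections of horizontal and vertical fibers in a twisted product. For the last step we borrow the group that is used in~\cite{GK}.

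\begin{theorem}\label{main1}
For every $d\geq2$ there is a $(d-2)$-connected and locally $(d-2)$-connected continuum of dimension $d$ that is homogeneous but not bihomogeneous. Its \v Cech cohomology, with arbitrary coefficients, vanishes in degrees $1,\ldots,d-2$.
\end{theorem}

\begin{proof}
Let $\Gamma=\langle a,b\mid a^3=b^7=1,\ aba^{-1}=b^2\rangle$, the non-abelian group of order $21$. The continuum $X$ is an inverse limit of $k$-connected polyhedra, which gives the assertion on cohomology. By Lemmas \ref{connected} and~\ref{top} and Theorem~\ref{transitive}, it remains to find two points that cannot be interchanged.

Suppose that a homeomorphism $h$ interchanges $x$ and $ax$. By Theorem~\ref{normal}, conjugation by $h$ is an automorphism $\theta$ of $\Gamma$. We have $x=h(ax)=\theta(a)ax$, so $\theta(a)=a^{-1}$. The subgroup $\langle b\rangle$ is characteristic and $a$ acts on it by squaring. Hence $\theta(a)$ acts on it by squaring as well. But $a^{-1}ba=b^4\neq b^2$.
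\end{proof}

For $d=3$ we obtain a simply connected and locally simply connected Peano continuum with trivial first \v Cech cohomology. It answers both questions on bihomogeneity in \cite{CF}.

\section{An application to countable dense homogeneity}\label{s:cdh}

Now let $\Gamma$ be trivial and let $M=I^d$, where $I=[0,1]$. By Theorem~\ref{transitive}, $X$ is strongly $n$-homogeneous for every $n$. Ungar \cite{Ungar} proved that every continuum with this property is countable dense homogeneous. On the other hand, $H^d(X)=0$. We shall exploit this by removing the boundaries of some sheets, whose interiors then become recognizable. We first need sheets that are long but have small boundaries. Fix a PL surjection $\mu\colon M\to I$ that vanishes on $\partial M$.

\begin{lemma}\label{long}
Let $\epsilon>0$.
\begin{itemize}
\item[\rm(a)] For every path $\alpha\colon I\to X$ there is a homeomorphism $e$ of $M$ onto a sheet of $X$ such that $\rho(e,\alpha\mu)<\epsilon$.
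\item[\rm(b)] The complement of a countable union of sheets and points contains a continuum that is $\epsilon$-dense in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $m$ and $\eta$ as in (\ref{small}), and a PL path $\beta$ in $A_m$ such that $\rho(\beta,\pi_m\alpha)<\eta/2$. For (b), any path $\alpha$ will do. Mark $B=A_m\times I^{d+1}$ by the copies $S\times\{0\}$ of the sheets of $A_m$, and by the additional sheet
$$\{(\beta\mu(z),z,1): z\in M\}.$$
The image of this sheet in $A_m$ has dimension at most one, so the first coordinate $f\colon B\to A_m$ is a morphism. Choose a projection $\psi\colon X\to B$ such that $\rho(f\psi,\pi_m)<\eta/2$.

Some sheet of $X$ is mapped homeomorphically onto the additional sheet. Let $e(z)$ be its point over $(\beta\mu(z),z,1)$. Then $\rho(\pi_me,\pi_m\alpha\mu)<\eta$, which proves~(a).

The image of any sheet of $X$ under $X\to B\to I^{d+1}$ is a PL image of $M$, so it is nowhere dense. By Baire's theorem some $t\in I^{d+1}$ avoids the images of the given sheets and points. The continuum $\psi^{-1}(A_m\times\{t\})$ misses these sheets and points. For each $x\in X$ it contains a point $y$ with $f\psi(y)=\pi_m(x)$, and then $\rho(x,y)<\epsilon$. This proves~(b).
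\end{proof}

Fix a point $o\in X$, a countable base $V_1,V_2,\ldots$ of $X$, and a base-point $*\in S^d$. The \emph{support} of a map $g\colon X\to S^d$ is the closure of $\{x:g(x)\neq *\}$.

\begin{lemma}\label{cells}
There are disjoint sheets $P_1,P_2,\ldots$ in $X\setminus\{o\}$, and sets $F_i$ consisting of $\partial P_i$ and exactly $i$ interior points of the cell $P_i$, such that:
\begin{itemize}
\item[\rm(a)] the sets $F_i$ converge to $\{o\}$, so that $F=\{o\}\cup\bigcup_iF_i$ is compact;
\item[\rm(b)] every arc with end-point $o$ is the Hausdorff limit of a subsequence of $(P_i)$;
\item[\rm(c)] whenever $V_r$ meets $P_i$, there is a map $g_{ir}\colon(X,F)\to(S^d,*)$ with support in $V_r$, whose degree on $(P_j,\partial P_j)$ is $\pm1$ for $j=i$ and $0$ for $j\neq i$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose embeddings $\alpha_j\colon I\to X$ with $\alpha_j(0)=o$, such that every embedding of this kind is a uniform limit of a subsequence. At step $j$ we shall choose $P_j$, $F_j$ and the maps $g_{ir}$ with $\max\{i,r\}=j$. Their supports will miss $o$.

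By Lemma~\ref{long}, choose a sheet $P_j=e_j(M)$ with $\rho(e_j,\alpha_j\mu)<\epsilon_j$, where $\epsilon_j<1/j$ is to be specified. Its boundary lies in the open $\epsilon_j$-ball about $o$, and we choose the $j$ interior points in this ball as well. This ensures (a) and (b). If $\epsilon_j$ is small enough, then three further conditions hold.

First, $P_j$ differs from $P_1,\ldots,P_{j-1}$ and from the sheet through $o$, if there is one. Indeed, each of these sheets has positive Hausdorff distance from the arc $\alpha_j(I)$. So $P_j$ is disjoint from them. Second, $F_j$ misses the supports of the finitely many maps $g$ chosen before. Third, each of these maps has degree $0$ on $P_j$. Indeed, $ge_j$ is close to $g\alpha_j\mu$ and both maps are equal to $*$ on $\partial M$. So they are homotopic relative to $\partial M$, and the second one factors through the pair $(I,0)$.

Now suppose that $\max\{i,r\}=j$ and that $V_r$ meets $P_i$. Choose an open set $V$ that meets $P_i$, whose closure lies in $V_r$ and misses $o$, $F_i$ and all $P_l$ with $l\leq j$ and $l\neq i$. Take a small coordinate ball of $P_i$ inside $V$. Collapse the complement of its interior in $P_i\cup(X\setminus V)$ to $*$, and extend the resulting map over $X$. This is $g_{ir}$. The second and third conditions at the later steps ensure that it satisfies~(c).
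\end{proof}

\begin{theorem}\label{main2}
For every $d\geq2$ there is a $(d-2)$-connected and locally $(d-2)$-connected continuum of dimension $d$ that is countable dense homogeneous and strongly $n$-homogeneous for all $n$, and that has a dense connected rigid open subset. This continuum is not strongly locally homogeneous, and the open subset is neither homogeneous nor countable dense homogeneous.
\end{theorem}

\begin{proof}
Put $U=X\setminus F$. By Lemma~\ref{long}(b), $U$ contains continua that are arbitrarily dense in $X$, so $U$ is dense. Any two points of $U$ have connected neighborhoods in $U$, and one of these continua meets both. So $U$ is connected. It remains to prove that $U$ is rigid. The last assertions then follow, because a homeomorphism of $X$ that is supported in $U$ restricts to a homeomorphism of $U$.

The sets $Q_i=P_i\setminus F_i=P_i\cap U$ are closed in $U$. Each $Q_i$ is a connected $d$-manifold without boundary, with exactly $i+1$ ends. We identify the compactly supported cohomology groups $H^d_c(U)$ and $H^d_c(Q_i)$ with $H^d(X,F)$ and $H^d(P_i,F_i)$. Since $d-1\geq1$, continuity of \v Cech cohomology gives $H^{d-1}(F)=\bigoplus_iH^{d-1}(F_i)$, and each summand is $\Z/2$. Consider
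$$\bigoplus_iH^{d-1}(F_i)\longrightarrow H^d(X,F)\longrightarrow\prod_iH^d(P_i,F_i).$$
The first map is the coboundary, which is onto because $H^d(X)=0$. By naturality, the composition is the sum of the coboundary isomorphisms $H^{d-1}(F_i)\to H^d(P_i,F_i)$. Hence the second map is injective, and $H^d_c(U)$ has a basis $u_1,u_2,\ldots$, where $u_i$ is the unique class that is non-zero on $Q_i$ and zero on all other $Q_j$. The natural map $H^d(P_j,F_j)\to H^d(P_j,\partial P_j)$ is an isomorphism. So Lemma~\ref{cells}(c) shows that each of the maps $g_{ir}$ pulls the generator of $H^d(S^d,*)$ back to $u_i$.

Let $h$ be a homeomorphism of $U$, and put $Q=h(Q_j)$. The class $(h^{-1})^*u_j$ is non-zero on $Q$, so some basis element $u_i$ is non-zero on $Q$. Then $Q$ meets every $V_r$ that meets $P_i$, for otherwise $g_{ir}$ would be constant on $Q\cup F$. As $Q$ is closed in $U$, it follows that $Q_i\subset Q$. By invariance of domain, $Q_i$ is open as well as closed in $Q$. Therefore $Q=Q_i$, and $i=j$ by the number of ends. Thus $h$ leaves every $Q_j$ invariant.

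Suppose that $h(x)=y\neq x$. A homogeneous continuum has no cut points, so $X\setminus\{y\}$ is a connected open subset of a Peano continuum. It contains an arc $J$ from $o$ to $x$. By Lemma~\ref{cells}(b), a subsequence of the $P_j$ converges to $J$. Along this subsequence choose $x_j\in Q_j$ converging to $x$. The points $h(x_j)$ lie in $P_j$ and converge to $y$. Hence $y\in J$, a contradiction.
\end{proof}

\section{Final remarks}

By a theorem of Anderson \cite{Anderson}, the circle and the Menger curve are the only homogeneous Peano continua of dimension one. Both are bihomogeneous and strongly locally homogeneous. Countable dense homogeneous continua are homogeneous \cite{Bennett} and locally connected \cite{Fitz}. So neither Theorem~\ref{main1} nor Theorem~\ref{main2} has a counterpart among one-dimensional Peano continua. We do not know whether a simply connected example as in Theorem~\ref{main1} exists in dimension two.

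\medbreak
Our obstruction to bihomogeneity lies in the top cohomology group. We have not been able to dispense with cohomology altogether: is there a homogeneous continuum of trivial shape that is not bihomogeneous? Moreover, the orbits of $\Gamma$ form a partition that is preserved by all homeomorphisms. So our examples do not answer Greg Kuperberg's question \cite{GK} whether a homogeneous continuum without a non-trivial invariant partition can fail to be bihomogeneous.

\begin{thebibliography}{99}\small

\bibitem{Anderson} R.\,D. Anderson, \emph{One-dimensional continuous curves and a homogeneity theorem}, Ann. of Math. 68 (1958), 1--16.

\bibitem{BK} A. Barto\v s, W. Kubi\'s, \emph{Hereditarily indecomposable continua as generic mathematical structures}, arXiv:2208.06886.

\bibitem{Bennett} R. Bennett, \emph{Countable dense homogeneous spaces}, Fund. Math. 74 (1972), 189--194.

\bibitem{CF} A. Clark, R. Fokkink, \emph{Bihomogeneity of solenoids}, Algebr. Geom. Topol. 2 (2002), 1--9.

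\bibitem{Fitz} B. Fitzpatrick, Jr., \emph{A note on countable dense homogeneity}, Fund. Math. 75 (1972), 33--34.

\bibitem{FZ} B. Fitzpatrick, Jr., H.-X. Zhou, \emph{Some open problems in densely homogeneous spaces}, in: Open Problems in Topology, North-Holland (1990), 251--259.

\bibitem{HvM} M. Hru\v s\'ak, J. van Mill, \emph{Open problems on countable dense homogeneity}, Topology Appl. 241 (2018), 185--196.

\bibitem{HW} W. Hurewicz, H. Wallman, \emph{Dimension Theory}, Princeton University Press (1941).

\bibitem{IS} T. Irwin, S. Solecki, \emph{Projective Fra\"\i ss\'e limits and the pseudo-arc}, Trans. Amer. Math. Soc. 358 (2006), 3077--3096.

\bibitem{Kaw} K. Kawamura, \emph{On a construction of homogeneous, non-bihomogeneous continua of P.~Minc}, Topology Proc. 19 (1994).

\bibitem{Kennedy} J. Kennedy, \emph{A condition under which 2-homogeneity and representability are the same in continua}, Fund. Math. 121 (1984), 89--98.

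\bibitem{GK} G. Kuperberg, \emph{Another homogeneous, non-bihomogeneous Peano continuum}, arXiv:math/9712206.

\bibitem{KK1} K. Kuperberg, \emph{On the bihomogeneity problem of Knaster}, Trans. Amer. Math. Soc. 321 (1990), 129--143.

\bibitem{KK2} K. Kuperberg, \emph{Bihomogeneity and Menger manifolds}, Topology Appl. 84 (1998), 175--184.

\bibitem{KKT} K. Kuperberg, W. Kuperberg, W.\,R.\,R. Transue, \emph{On the 2-homogeneity of Cartesian products}, Fund. Math. 110 (1980), 131--134.

\bibitem{Lacher} R.\,C. Lacher, \emph{Cell-like mappings and their generalizations}, Bull. Amer. Math. Soc. 83 (1977), 495--552.

\bibitem{vM1} J. van Mill, \emph{On countable dense and strong local homogeneity}, Bull. Pol. Acad. Sci. Math. 53 (2005), 401--408.

\bibitem{vM2} J. van Mill, \emph{A countable dense homogeneous space with a dense rigid open subspace}, Fund. Math. 201 (2008), 91--98.

\bibitem{Minc} P. Minc, \emph{Solenoids and bihomogeneity}, in: Continua, Lecture Notes in Pure and Appl. Math. 170, Dekker (1995).

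\bibitem{Mio} J. Mioduszewski, \emph{Mappings of inverse limits}, Colloq. Math. 10 (1963), 39--44.

\bibitem{PS} A. Panagiotopoulos, S. Solecki, \emph{A combinatorial model for the Menger curve}, J. Topol. Anal. 14 (2022), 203--229.

\bibitem{Smale} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957), 604--610.

\bibitem{Ungar} G.\,S. Ungar, \emph{Countable dense homogeneity and $n$-homogeneity}, Fund. Math. 99 (1978), 155--160.

\end{thebibliography}

\end{document}
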